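# Answer Set Programming in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that finds an optimal answer set of a normal logic program in time $2^{n(\log\log n)^{O(1)}/\sqrt{\log n}}$, times a polynomial. Here $n$ can be the number of rules or, if rule length is bounded, the number of atoms. Answer sets can be counted within the same bound in terms of program size. Subexponential bounds follow for disjunctive programs with small backdoors to normality, and for Directed Feedback Vertex Set. These results are not given by the recent refutation of the Exponential Time Hypothesis, because known translations into SAT lose a logarithmic factor. We replace that factor by a power of $\log\log n$, using signed sums.

## 1. Introduction

Fichte and Szeider [6] ask how far algorithms for SAT can be carried over to answer set programming. A *backdoor to normality* is a set $X$ of atoms such that each rule head has at most one atom outside $X$. They translate a program of size $m$ with a backdoor of size $k$ into a formula of size $O(2^km^2)$. The factor $2^k$ pays for disjunction. The remaining overhead pays for checking that derivations are not circular, and it is present even for normal programs.

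### Previous results

The smallest known translation of normal programs into SAT is Janhunen's, of size $O(m\log m)$ [8]. It stores the derivation level of each atom in binary.

The best direct algorithms I know of are exponential. Lonc and Truszczyński [11] obtain $O^*(1.4423^n)$ for $n$ atoms and rules of length two, and $O^*(1.671^n)$ for length three. Their bases tend to 2 as the length grows. For programs with $r$ rules the bound is $O^*(3^{r/3})$ [2].

In October 2026, OpenAI [12] and Anthropic [3] refuted the Exponential Time Hypothesis. They count the models of a 3-CNF of size $m$ in time $2^{O(m/\sqrt{\log m})}$. This covers tight programs, through Clark's completion. It has been extended to nondeterministic multitape Turing machines [14], and to connectivity, directed reachability and undirected feedback sets [10]. For general normal programs, composing it with Janhunen's translation gives $2^{O(m\sqrt{\log m})}$, which is worse than exhaustive search.

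### New results

The *length* of a rule is its number of atom occurrences. The *size* of a program is the sum of these lengths. Logarithms are binary, and **$\tilde O$ hides only powers of $\log\log$** of the parameter. All algorithms are deterministic. Factors polynomial in the input length are omitted.

**Theorem 1.** Fix $d$. Let $P$ be a normal program with at most $n$ atoms, at most $n$ rules of length greater than $d$, and any number of shorter rules. Give the atoms nonnegative integer costs bounded by a polynomial in $n$. In time $2^{\tilde O(n/\sqrt{\log n})}$ one can find a minimum-cost answer set or report that none exists. The same bound holds for brave and skeptical reasoning.

Atoms that head no rule can be eliminated. So the theorem covers all normal programs with $n$ rules, whatever their lengths.

**Theorem 2.** The answer sets of a normal program of size $m$ can be counted in time $2^{\tilde O(m/\sqrt{\log m})}$.

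Up to powers of $\log\log$ in the exponent, these are the bounds of [3, 12] for the special cases $d$-SAT and #3-SAT.

**Corollary 3.**

(a) Fix $\varepsilon>0$. Theorem 1 holds for disjunctive programs with a backdoor to normality of size at most $(\frac12-\varepsilon)\log\log n$, with time $2^{\tilde O(n/\log^{\varepsilon}n)}$. The same is true of Theorem 2, with $m$ in place of $n$.

(b) A minimum feedback vertex set of an $n$-vertex digraph can be found in time $2^{\tilde O(n/\sqrt{\log n})}$.

For (b), the best earlier bound I know of is Razgon's $O^*(1.9977^n)$ [13].

The algorithms are of theoretical interest only, and I do not obtain a subexponential bound for unrestricted disjunctive programs. Removing the restriction on long rules from Theorem 1 would solve CNF-SAT of unbounded width within the same time. That would imply FPT = W[1] (see [10]).

### Method

The proof has four steps.

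1. Derivation levels are depths in a forest. They can be made available to all atoms at an amortized cost of $\tilde O(1)$ bits each.
2. Comparing two levels requires testing prefixes for equality. We write equality as one minus inequality. After suitable hashing, all inequalities together have short, unique witnesses.
3. Computing modulo a power of two reduces polylogarithmically many comparisons per atom to $\tilde O(1)$.
4. A sparsification lemma for derivations reduces arbitrarily many rules per atom to polylogarithmically many.

### Conventions

A normal rule has at most one head atom, a positive body $B^+$ and a negative body $B^-$. We use the standard characterization [5] (see also [1]). A set $M$ is an answer set of a normal program if and only if:

* $M$ satisfies every rule; and
* $M$ has a ranking in which each $v\in M$ heads a rule such that $B^-\cap M=\emptyset$ and $B^+$ consists of atoms of $M$ of smaller rank than $v$.

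*Small* means at most $(\log n)^{O(1)}$. *Fast* means in time $2^{\tilde O(n/\sqrt{\log n})}$. Constants may depend on $d$. Repeating a fast computation $2^{O(n/\log n)}$ times is fast.

Several routines below evaluate sums of products of integer table entries. By clearing denominators and interpolating, they also accept entries that are rational polynomials, of polynomial degree, in constantly many indeterminates. We use this to sort terms by an additive statistic, and call it *marking* the statistic.

## 2. Tensor networks and tokens

**Theorem 4** ([3, 12]; see also [14]). Suppose each of at most $N$ Boolean variables occurs in one or two integer tables, and each table has at most $N^{9/10}$ variables. The sum, over all assignments, of the product of the tables can be computed in time $2^{\tilde O(N/\sqrt{\log N})}$.

I claim no novelty for this theorem. The appendix proves it, so that nothing here depends on unrefereed work.

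We need a version with many variables, few of which are nonzero. A *token network* has $n$ sites and a set of tokens. Each token $\tau$ belongs to two sites and has a small positive integer price $p(\tau)$. Each site has at most $2^j$ tokens of price $j$. Site $v$ has an integer function $F_v$ on sets of its tokens, which vanishes when their total price exceeds a given small bound.

**Lemma 5.** For $n\le L=\tilde O(n)$, the sum
$$\sum_{A:\ p(A)\le L}\ \prod_v F_v(A\cap \mathrm{tokens}(v))$$
can be computed fast.

*Proof.* Divide the sites into $\lceil n^{1/5}\rceil$ blocks of size $O(n^{4/5})$. For each unordered pair $\pi$ of blocks, possibly equal, let $T_\pi$ be the set of tokens joining them. Put $m_\pi=\sum_{\tau\in T_\pi}4^{-p(\tau)}$. For every block $I$ we have $\sum_{\pi\ni I}m_\pi\le |I|$.

Enumerate the totals $k_\pi=p(A\cap T_\pi)$, in $2^{O(n^{2/5}\log n)}$ ways. We may assume that $\sum_\pi k_\pi\le L$ and that $\sum_{\pi\ni I}k_\pi\le n^{4/5}\log^{O(1)}n$ for each $I$.

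The number of subsets of $T_\pi$ of price at most $k_\pi$ is at most
$$4^{k_\pi}\prod_{\tau\in T_\pi}(1+4^{-p(\tau)})\le 2^{2k_\pi+2m_\pi}.$$
List them by backtracking. Index those of price exactly $k_\pi$ by $\lceil 2k_\pi+2m_\pi\rceil$ Boolean variables.

Give each block the product of its functions $F_v$ as its table, with value zero on unused indices. There are at most $5L$ variables, each in at most two tables. Each table has $n^{4/5}\log^{O(1)}n$ variables. Apply Theorem 4. ∎

## 3. Level systems

A *level system* has $n$ vertices, each with a small set of *states*. A state of $v$ specifies:

* either a *parent* $u\ne v$ or a *base value*;
* a cost;
* a small list of *forbidden patterns*.

A pattern is a conjunction of at most $c$ *comparisons*, where $c$ is a constant. A comparison at $v$ has the form
$$f(\ell(v))<g(\ell(u))$$
for some vertex $u$ and tabulated functions $f,g$. Base values, costs and function values are nonnegative integers bounded by a polynomial in $n$. The negation of a comparison can be written as a comparison, and so can any condition on a single level.

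A *configuration* $\sigma$ chooses one state per vertex so that the parent pointers have no cycle. The *level* $\ell(v)$ is the base value of $v$ if it has one, and otherwise one plus the level of its parent. A configuration is *valid* if no forbidden pattern of a chosen state holds.

**Theorem 6.** The valid configurations of any given total cost can be counted fast.

This section proves Theorem 6.

### 3.1 Reduction to small degree

Each vertex refers, through parents and comparisons, to at most $\Delta_0$ vertices, where $\Delta_0$ is small. Call a vertex *heavy* if more than $\Delta_0\log^2n$ vertices refer to it. There are at most $n/\log^2n$ heavy vertices. Enumerate their levels, in $2^{O(n/\log n)}$ ways.

Require each heavy vertex to have its guessed level. Substitute the guess in all references to it, so that a pointer to a heavy parent becomes a base value. In a valid configuration of the new system, every vertex still has level one more than its original parent. Hence the original pointers have no cycle. The new system therefore counts exactly the original valid configurations with the guessed levels.

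Write each comparison involving only $v$ as a comparison with a private one-state dummy vertex. We may now assume that all references follow edges of a simple graph $G$ of small maximum degree $\Delta$.

### 3.2 Making levels available

Let each edge $e$ carry a binary *message* $\mu(e)$, possibly empty, whose length is at most a given small bound. Write $\mu_v$ for the messages on the edges at $v$.

**Lemma 7.** For integer tables $w_v$ and $L=\tilde O(n)$, one can compute fast
$$\sum_{\sigma}\ \sum_{\mu:\ \sum_e|\mu(e)|\le L}\ \prod_v w_v(\sigma(v),\ell(v),\mu_v),$$
where $\sigma$ ranges over all configurations.

*Proof.* We cut the parent forest into clusters. Each cluster is then assembled at one site, which computes all its levels.

*Clusters.* Put $H=\lceil\log n\rceil$. Working from the leaves, cut the edge from $v$ to its parent exactly when the part still attached below $v$, including $v$, has at least $H$ vertices. The other forest edges are *internal*, and their components are the *clusters*.

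There are at most $n/H$ cut edges, and each cluster has at most $1+\Delta H$ vertices. Whether a proposed set of cuts obeys the cutting rule can be checked in each cluster separately.

*Records and pieces.* An edge *label* consists of a message and an optional tag. A tag says which endpoint is the child and whether the edge is internal or cut. A cut tag also carries a number, intended to be the parent's level. A label is *blank* if it has an empty message and no tag.

A *record* for $v$ consists of a state and the nonblank labels at $v$. The tags must make $v$ the child of exactly the parent named by its state, if any. We encode a record by naming each edge by its position among the at most $\Delta$ edges at $v$.

A *piece* is a set of at most $1+\Delta H$ vertices with records, such that the records agree on edges between members and the internal edges between members form a spanning tree. It is *closed* if no internal edge leaves it. Its *centroid* is the least vertex whose removal leaves components of at most half its size.

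*Tokens.* The sites are the vertices of $G$. There are two kinds of token.

* An edge with a nonblank label belongs to its two endpoints.
* A pair $(Q,e)$, where $Q$ is a piece and $e$ is an internal edge leaving $Q$, is *sent* by the centroid of $Q$ and *received* by the outside endpoint of $e$.

A token can be described from either of its sites without global vertex names. For a piece, traverse its tree and list the records, indicating which internal edges stay inside the piece and which one is $e$. Let the price exceed the lengths of both descriptions by one. Each site then has at most $2^j$ tokens of price $j$. The price of a piece token is at most a constant times the total length of its records.

*Site functions.* Site $v$ sums over its states and performs the following checks. A failed check gives weight zero.

1. Each incident edge has at most one label token. Together with the state, these labels form a record.
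2. The received pieces are disjoint. Together with this record they form a piece $Q_v$ with centroid $v$.
3. If $Q_v$ is not closed, then $v$ sends exactly one token, and its piece is $Q_v$. The weight is 1.
4. If $Q_v$ is closed, then $v$ sends nothing. It computes the levels in $Q_v$, starting from the base value or cut tag of the top vertex. It checks the cutting rule and the numbers on cut edges to children. The weight is $\prod_{x\in Q_v}w_x(\sigma(x),\ell(x),\mu_x)$.

*Correctness.* Each pair $(\sigma,\mu)$ gives a choice of states and tokens that passes the checks: split each cluster recursively at centroids. Its weight is the required product.

Conversely, suppose all checks pass. By induction on $|Q_v|$, every record in $Q_v$ is the record used at that vertex's own site. Following sent tokens strictly enlarges the piece, so each vertex lies in some closed $Q_v$. This piece is its entire component of internal edges, so that component is a tree.

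By check 4, every child has level one more than its parent, across cut edges as well. So the states form a configuration, and its levels and cuts are the correct ones.

Finally, the pieces received by $v$ must be the components of $Q_v-v$, and they are sent by their centroids. Starting from the closed pieces, this determines all tokens. Each $(\sigma,\mu)$ is therefore represented exactly once.

*Cost.* Suppose the messages have total length at most $L$. At most $n+L$ labels are nonblank, and the numbers on cut edges take $O(n)$ bits in all. So the records have total length $\tilde O(n)$. Each vertex lies in $O(\log(\Delta H))=O(\log\log n)$ pieces. The total price is thus at most some $L'=\tilde O(n)$.

Apply Lemma 5 with bound $L'$, marking total message length, and keep the terms of length at most $L$. ∎

### 3.3 Short witnesses of inequality

The next lemma combines the usual fingerprinting test for equality with the method of conditional expectations.

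Identify $\mathbb F=\mathrm{GF}(2^b)$ linearly with $\{0,1\}^b$. Let $D(z)$ be the position of the first 1 in $z$, with $D(0)=0$. Define
$$\gamma^*(0)=\gamma^\circ(0)=1,\qquad \gamma^*(j)=\tfrac14\,2^{\lfloor j/2\rfloor},\quad \gamma^\circ(j)=0\quad(j\ge1).$$

Let $|\Omega|\le2^B$. Let $z_1,\dots,z_r:\Omega\to\mathbb F$ be functions, at most $s$ of which are nonzero at any point. Put $L=2B+5s+b$. Call $\alpha\in\mathbb F^r$ *short* if
$$\sum_e D(\alpha_ez_e(\omega))\le L\quad\text{for every }\omega\in\Omega .$$

**Lemma 8.** A short $\alpha$ with no zero entry can be found using at most $r2^b$ evaluations of
$$\Phi(\alpha)=\sum_{\omega\in\Omega}\prod_e\gamma^*\big(D(\alpha_ez_e(\omega))\big),$$
all of them at short vectors.

*Proof.* If $z\neq0$ and $a$ is uniform in $\mathbb F\setminus\{0\}$, then $\Pr[D(az)=j]\le2^{1-j}$. Hence
$$\mathbb E\,\gamma^*(D(az))\le\tfrac14\sum_{j\ge1}2^{1-j+\lfloor j/2\rfloor}=1.$$
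Start from $\alpha=0$, where $\Phi=|\Omega|$. Replace each entry in turn by the nonzero value that minimizes $\Phi$. By the inequality above, $\Phi$ never increases.

Every summand of $\Phi$ therefore stays at most $2^B$. Taking logarithms gives $\sum_eD(\alpha_ez_e(\omega))\le2B+5s$ for every $\omega$. A trial value for the next entry adds at most $b$ to this sum. ∎

Suppose now that, for short $\alpha$ and $\gamma\in\{\gamma^*,\gamma^\circ\}$, we can evaluate
$$\sum_{\omega}W(\omega)\prod_e\gamma\big(D(\alpha_ez_e(\omega))\big),\tag{1}$$
both for $W=1$ and for a weight $W$ of interest. Then we can compute the total weight of the points at which all $z_e$ vanish: run Lemma 8, and evaluate (1) with $\gamma^\circ$. We use this twice.

### 3.4 Few comparisons

Let $C_v$ be the small set of comparisons that occur in states of $v$. Let $\chi_e(\sigma)\in\{0,1\}$ be the truth value of comparison $e$.

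**Lemma 9.** For integer tables $u_v$ and $n\le K=\tilde O(n)$, one can compute fast
$$\sum_\sigma\ \sum_{\substack{S_v\subseteq C_v\\ \sum_v|S_v|\le K}}\ \prod_v\Big(u_v(\sigma(v),S_v)\prod_{e\in S_v}\chi_e(\sigma)\Big).$$

*Proof.* Write the two sides of each comparison with $b=O(\log n)$ bits, most significant first. Then
$$[x<y]=\sum_{i=1}^b[x_i=0]\,[y_i=1]\,[x_{<i}=y_{<i}].$$

Let $\Omega$ consist of the choices of $\sigma$, of sets $S_v$ of total size at most $K$, and of a position $i_e$ for each selected comparison. Then $\log|\Omega|=\tilde O(n)$.

For selected $e$, pad the two prefixes before position $i_e$ with zeros to get $X_e,Y_e\in\mathbb F$, and put $z_e=X_e+Y_e$. For unselected $e$, put $z_e=0$. Thus we may take $s=K$, and $L=\tilde O(n)$. Let $W$ be the product of the weights $u_v$ and the bit tests at the positions $i_e$.

The required sum is the total weight of the points where all $z_e$ vanish. So it suffices to evaluate (1) for short $\alpha$.

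For a nonempty string $p$, let $p'$ be $p$ with its last bit flipped. For selected $e$,
$$\gamma(D(\alpha_ez_e))=1+\sum_{1\le|p|\le b}(\gamma(|p|)-1)\,[\alpha_eX_e\text{ begins with }p]\,[\alpha_eY_e\text{ begins with }p'].$$
Expand the product in (1). Let $p_e$ be the string chosen for $e$, with $p_e$ empty for the term 1.

Let the message on an edge list the triples $(e,i_e,p_e)$ for its selected comparisons, in a fixed encoding. Malformed messages get weight zero. Every factor in the expansion now depends only on the state, level and messages of a single vertex.

In a nonzero term, each $p_e$ is empty or has length $D(\alpha_ez_e)$. Since $\alpha$ is short, $\sum_e|p_e|\le L$. Naming $e$ on its edge and giving $i_e$ takes $O(\log\log n)$ bits. Hence every nonzero term with at most $K$ selected comparisons has total message length $\tilde O(n)$.

Apply Lemma 7 with this bound. Mark the number of selected comparisons, and keep the terms with at most $K$ of them. ∎

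### 3.5 Proof of Theorem 6

Now let $\Omega$ be the set of configurations, so that $B=\tilde O(n)$. Let $b$ be a small bound on the number of patterns per state. Let the bits of $z_v(\sigma)\in\mathbb F$ record which forbidden patterns of $\sigma(v)$ hold. Here $s=n$ and $L=\tilde O(n)$.

A configuration is valid exactly when all $z_v$ vanish. It therefore suffices to evaluate (1) for short $\alpha$, where $W$ is 1 or the indicator of the given total cost.

Multiply (1) by $4^n$. The result $Z$ is an integer with $0\le Z<2^{B'}$, where $B'=B+2n+L+1$. So it is enough to compute $Z$ modulo $2^{B'}$.

Write
$$4\gamma(D(\alpha_vz_v))=\sum_{j=0}^ba_jQ_{v,j}.$$
Here $Q_{v,0}=1$ and $a_0=4$. For $j\ge1$, $Q_{v,j}=[D(\alpha_vz_v)=j]$ and $a_j=4\gamma(j)-4$. Expand the product over $v$. Since $\alpha$ is short, the terms with $\sum_vj_v>L$ are zero, and we discard them.

For a fixed state of $v$, express $Q_{v,j}$ as a multilinear integer polynomial in the Boolean variables $\chi_e$, $e\in C_v$.

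*Claim.* The coefficient of $\prod_{e\in S}\chi_e$ has 2-adic valuation at least $|S|/c-j$.

Indeed, each bit $h_i$ of $\alpha_vz_v$ is a parity of pattern values, and
$$Q_{v,j}=2^{-j}\prod_{i\le j}\big(1\pm(-1)^{h_i}\big).$$
So $2^jQ_{v,j}$ is a signed sum of products of the form $\prod_\pi(1-2\pi)$, where $\pi$ ranges over some of the patterns. Each pattern is a monomial in at most $c$ variables. Obtaining the monomial on $S$ requires at least $|S|/c$ factors $-2\pi$. This proves the claim.

Consequently, terms with $\sum_v|S_v|>K:=c(L+B')$ vanish modulo $2^{B'}$. Lemma 9 computes the sum of the other terms, if we mark $\sum_vj_v$ and the total cost. Reducing this sum modulo $2^{B'}$ gives $Z$.

The two uses of Lemma 8 and all interpolations require only quasipolynomially many calls. ∎

## 4. Sparsifying derivations

Let $U$ be the set of the $2n$ literals $a$ and $\mathit{not}\ a$. Put $\Lambda=\lceil\log^2n\rceil$.

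### 4.1 An online sparsification procedure

We adapt the sunflower argument of Impagliazzo, Paturi and Zane [7]. There is a hidden set $A\subseteq U$, which may shrink over time. We maintain an antichain $\mathcal D$ of nonempty sets of size at most $d$, none of them contained in $A$. Initially $\mathcal D$ is empty.

A set is *blocked* if it contains a member of $\mathcal D$. Adding an unblocked set removes its supersets from $\mathcal D$, so blocked sets stay blocked.

Put $\theta_0=1$, and for $1\le j\le d$ define the small numbers
$$\delta_j=(j-1)!\,\theta_{j-1}^{\,j-1}+1,\qquad \kappa_j=\delta_j\Big(1+\sum_{i<j}\kappa_i\Big),\qquad\theta_j=\Lambda\kappa_j .$$

An *insertion* adds pairwise disjoint unblocked sets of a common size $j$, none contained in $A$. It is *large* if it adds $\theta_j$ sets.

After each insertion we *clean up*. Recall that a sunflower is a family of sets whose pairwise intersections all equal one *core*. The remainders of the sets are its *petals*. While the $j$-sets of $\mathcal D$, for some $j$, contain a sunflower with nonempty core $C$ and $\theta_{j-|C|}$ nonempty petals, choose one with least $j$ by a fixed rule. Ask whether $C\subseteq A$. If not, add $C$. If so, add all the petals. In both cases the added sets are unblocked and not contained in $A$.

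Sunflowers can be found by exhaustive search in quasipolynomial time.

**Lemma 10.** At most $2n\kappa_j$ sets of size $j$ are ever added. The number of large insertions and "yes" answers together is $O(n/\Lambda)$.

*Proof.* Just before $j$-sets are added, the $j$-sets of $\mathcal D$ contain no sunflower of the above kind. This is because either clean-up has finished, or it is processing larger sets.

The Erdős–Rado lemma [4] says that more than $i!(\theta-1)^i$ sets of size $i$ contain a sunflower with $\theta$ petals. Apply it to the $j$-sets containing a given literal, with that literal removed. Since the $\theta_i$ increase, the literal lies in at most $\delta_j-1$ of these sets. The new sets are disjoint. So at all times each literal lies in at most $\delta_j$ members of size $j$.

An added $j$-set either survives or is removed by a smaller set. At most $2n\delta_j$ survive, and each smaller set removes at most $\delta_j$. The first claim follows by induction on $j$.

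A large insertion or a "yes" answer adds $\theta_j$ sets of some size $j$. For each $j$, this happens at most $2n\kappa_j/\theta_j=2n/\Lambda$ times. ∎

Each question adds at least one set. So all the answers can be recorded in $O(n/\log n)$ bits, by listing the positions of the "yes" answers.

### 4.2 Few supporting rules suffice

**Lemma 11.** For each of $n$ atoms $v$, let $\mathcal R_v$ be a family of *bodies*, that is, subsets of $U$ of size at most $d$. In time $2^{O(n/\log n)}$ one can list choices of small subfamilies $(\mathcal L_v\subseteq\mathcal R_v)_v$ with the following property.

Suppose $v_1,\dots,v_r$ are distinct, $A_1\supseteq\dots\supseteq A_r$, and each $A_i$ contains a body from $\mathcal R_{v_i}$. Then, for some listed choice, each $A_i$ contains a body from $\mathcal L_{v_i}$.

*Proof.* We use two standard tools.

*Separating sets.* Put $q=d^2\theta_d$. There is a small family $\mathcal X$ such that, for disjoint $B,Q\subseteq U$ with $|B|\le d$ and $|Q|\le q$, some $X\in\mathcal X$ contains $B$ and misses $Q$.

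To see this, number the literals. The product of all differences between elements of $B$ and elements of $Q$ has at most $dq\log(2n)$ prime factors. So it suffices to take all unions of at most $d$ residue classes, modulo each of the first $\lfloor dq\log(2n)\rfloor+1$ primes.

*Min-wise hashing.* Number all possible bodies by distinct elements of $\mathbb F_p$, for a prime $p=n^{O(1)}$. A *seed* is a polynomial of degree at most two over $\mathbb F_p$. It orders the bodies by its values, with ties broken by number.

For a random seed, a given body is first among $k\geq 2$ given bodies with probability $O(\log n)/k$. Indeed, condition on its value being $x\ge1$. The other values are pairwise independent. By Chebyshev's inequality, none is smaller with probability at most $p/((k-1)x)$. Now average over $x$; the value $x=0$ contributes at most $1/p$.

For a seed $s$, define the list $\mathcal L(v,s,\mathcal D)$ as follows. For each $X\in\mathcal X$, it contains the first unblocked body of $\mathcal R_v$ that lies in $X$, if there is one.

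*The sweep.* We describe a transcript of $O(n/\log n)$ bits from which suitable lists can be decoded. Process $i=1,\dots,r$, with hidden set $A=A_i$. Call $v_i$ *exceptional* if, for some seed $s$, no body of $\mathcal L(v_i,s,\mathcal D)$ is contained in $A_i$. If $v_i$ is not exceptional, do nothing.

If it is exceptional, record $v_i$, the seed $s$, and a body $B\in\mathcal R_{v_i}$ with $B\subseteq A_i$. Note that $B$ is unblocked. Starting with $Q=\emptyset$, repeat the following $d\theta_d$ times.

1. Take the first $X\in\mathcal X$ that contains $B$ and misses $Q$.
2. Let $B'$ be the body of $\mathcal L(v_i,s,\mathcal D)$ chosen for $X$. It exists because $B$ is a candidate.
3. Output $B'\setminus B$ and add its elements to $Q$.

The output sets are pairwise disjoint and unblocked. None is contained in $A_i$, since $B\subseteq A_i$ and $B'\not\subseteq A_i$. At least $\theta_d$ of them have the same size $j$. Insert $\theta_j$ of these, chosen by a fixed rule, and clean up.

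By Lemma 10 there are $O(n/\Lambda)$ exceptional atoms. Their records and the clean-up answers take $O(n/\log n)$ bits. These data determine the whole sequence of families $\mathcal D$.

*The lists.* For a seed $s$, let $\mathcal L_v(s)$ be the union of the lists $\mathcal L(v,s,\mathcal D)$ over this sequence. For every seed, this union contains a suitable body for each nonexceptional $v_i$.

Now choose $s$ at random, keeping the sequence fixed. For given $v$ and $X$, the unblocked candidates form a decreasing chain of sets. Number the candidates so that each set in the chain is an initial segment. Candidate $k$ is ever chosen only if it is first among candidates $1,\dots,k$. So the expected number of candidates ever chosen is $\sum_kO(\log n)/k=O(\log^2n)$.

Some seed therefore gives $\sum_v|\mathcal L_v(s)|\le n\lambda$, for a small bound $\lambda$. Record this seed.

At most $n/\Lambda$ atoms have lists longer than $\lambda\Lambda$. For these atoms and the exceptional ones, record a replacement list. It consists of one suitable body, or is empty if the atom is not among the $v_i$.

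The transcript has $O(n/\log n)$ bits. Decode all strings of this length, discarding those that do not yield small subfamilies. ∎

### 4.3 Long conjunctions

The next lemma is a graph container argument in the style of Kleitman and Winston [9].

**Lemma 12.** Let $V,W$ have at most $n$ elements each, and let $B_w\subseteq V$ for $w\in W$. In time $2^{O(n/\log n)}$ one can list pairs of integer functions $\mathrm{hi}$ on $V$ and $\mathrm{lo}\ge1$ on $W$, with values $O(n)$, such that the following hold.

1. For each listed pair, every set $B'_w=\{u\in B_w:\mathrm{hi}(u)\ge\mathrm{lo}(w)\}$ has at most $\Lambda$ elements.
2. Suppose $a:V\to\{1,\dots,n+1\}$ and $b:W\to\{1,\dots,n+2\}$ satisfy $a(u)<b(w)$ whenever $u\in B_w$. Then some listed pair has $a\le\mathrm{hi}$ and $\mathrm{lo}\le b$.

*Proof.* Scan $W$ in increasing order of $b$. Select $w$ if more than $\Lambda$ elements of $B_w$ lie in no previously selected set. At most $n/\Lambda$ elements are selected. We enumerate all possibilities for these elements and their $b$-values.

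Let $\mathrm{hi}(u)$ be the minimum of $b(w)-1$ over selected $w$ with $u\in B_w$, or $n+1$ if there is no such $w$. Let $\mathrm{lo}(w)$ be one plus the $(\Lambda+1)$-st largest value of $\mathrm{hi}$ on $B_w$, counted with multiplicity. If $|B_w|\le\Lambda$, put $\mathrm{lo}(w)=1$. Property 1 holds by definition.

For the correct guess, clearly $a\le\mathrm{hi}$. By the selection rule, each $B_w$ has at most $\Lambda$ elements with $\mathrm{hi}(u)\ge b(w)$. Hence $\mathrm{lo}(w)\le b(w)$. ∎

## 5. Proofs of the main results

### Proof of Theorem 1

Assume that $d\ge3$ and that the program has no empty constraint. Call a rule *short* if its length is at most $d$.

**Normal form.** Replace each long rule $r$, with possibly empty head $h$, by
$$h\leftarrow w_r,\mathit{not}\ y_r;\qquad w_r\leftarrow B^+(r);\qquad y_r\leftarrow a\quad(a\in B^-(r));$$
$$z_r\leftarrow\mathit{not}\ a\quad(a\in B^+(r));\qquad\leftarrow\mathit{not}\ w_r,\mathit{not}\ z_r .$$
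The new atoms have cost zero. In an answer set, $w_r$ says that all of $B^+(r)$ is true, and $z_r$ says the opposite. The atom $y_r$ says that some atom of $B^-(r)$ is true. Rankings extend to the new atoms and restrict to the old ones, so answer sets correspond bijectively.

Let $n$ now be the new number of atoms, which is at most three times the old parameter. Let $W$ be the set of atoms $w_r$, and put $B_{w_r}=B^+(r)$.

If $M$ satisfies the short rules and has a supporting ranking, it also satisfies each rule $w_r\leftarrow B^+(r)$. For if $B^+(r)\subseteq M$, then $z_r$ has no supporting rule, and the constraint forces $w_r\in M$.

**Sparsification.** We enumerate three objects, with $2^{O(n/\log n)}$ combinations in all.

(i) *A family $\mathcal D$.* Each short rule has a *violation set*: its body, together with $\mathit{not}\ h$ if it has a head $h$. Run the procedure of Section 4.1, inserting each violation set in turn unless it is already blocked. Enumerate all answer sequences within the bounds of Lemma 10.

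Each resulting $\mathcal D$ has $n\log^{O(1)}n$ members and blocks all violation sets. So if no member of $\mathcal D$ is true in $M$, then $M$ satisfies the short rules. Conversely, every model $M$ has this property for some $\mathcal D$: take $A$ to be the set of literals true in $M$.

(ii) *Lists $\mathcal L_v$* from Lemma 11. For $v\notin W$, the family $\mathcal R_v$ consists of the bodies of the rules with head $v$.

(iii) *Functions* $\mathrm{hi}$ *and* $\mathrm{lo}$ from Lemma 12. Put $\mathrm{lo}(v)=1$ for $v\notin W$.

**The level system.** The vertices are the atoms. An atom counts as true when its level is at most $n$. Each atom has one *false* state, with base value $n+1$ and cost zero.

The *true* states of $v$ carry the cost of $v$, and each has a set of *predecessors*. For $v\in W$, this set is $B'_v$. For $v\notin W$, the state chooses a body from $\mathcal L_v$, and the predecessors are its positive atoms. A true state either chooses a predecessor other than $v$ as parent, or has base value $\mathrm{lo}(v)$. It requires that:

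* $\mathrm{lo}(v)\le\ell(v)\le n$;
* $\ell(u)<\ell(v)$ for every predecessor $u$;
* every negated atom of the chosen body is false.

Every state, true or false, also requires $\ell(v)\le\mathrm{hi}(v)$. Each requirement is imposed by forbidding one comparison. Finally, distribute the members of $\mathcal D$ evenly among the vertices, as forbidden patterns in all their states. This is a level system with $c=d$.

**Soundness.** Let $M$ be the set of true atoms of a valid configuration. By (i), it satisfies the short rules. Each true atom outside $W$ has a supporting rule with respect to $\ell$.

Let $w\in W$ be true and let $u\in B_w$. Either $u$ is a predecessor of $w$, or
$$\ell(u)\le\mathrm{hi}(u)<\mathrm{lo}(w)\le\ell(w).$$
In both cases $u$ is true and has smaller level than $w$. So $M$ is an answer set.

**Completeness.** Let $M$ be an answer set, with an injective supporting ranking $\tau:M\to\{1,\dots,n\}$. Choose $\mathcal D$ as in (i).

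Apply Lemma 11 to the atoms $v\in M\setminus W$ in decreasing order of rank, with
$$A_v=\{u\in M:\tau(u)<\tau(v)\}\cup\{\mathit{not}\ u:u\notin M\}.$$
These sets decrease. We obtain lists from which each such $v$ can choose a body contained in $A_v$.

Apply Lemma 12 with $a=b=\tau$ on true atoms, and with $a=n+1$ and $b=n+2$ on false atoms.

In increasing order of $\tau$, define
$$\ell(v)=\max\big(\{\mathrm{lo}(v)\}\cup\{\ell(u)+1:u\text{ a predecessor of }v\}\big).$$
By induction, $\ell(v)\le\tau(v)\le\mathrm{hi}(v)$. For each $v\in M$, choose a state whose parent or base value attains this maximum. Give the other atoms their false states. This is a valid configuration with the cost of $M$.

Theorem 6 now determines the minimum cost. An optimal answer set is found by adding constraints $\leftarrow a$ or $\leftarrow\mathit{not}\ a$, one atom at a time. One such constraint also reduces brave or skeptical reasoning to testing whether an answer set exists. ∎

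### Proof of Theorem 2

Introduce atoms for partial conjunctions of bodies, and for partial disjunctions of the rules of each atom. We obtain $n=O(m)$ atoms, each heading at most two rules, and every body has at most two literals. The new atoms are determined by the old ones, and rankings extend and restrict. So the number of answer sets is unchanged. By adding unused atoms, assume that there are at most $n$ constraints.

For an answer set $M$, let $\ell(v)$ be the round in which $v$ is first derived from the reduct $P^M$. For $v\in M$ we have
$$\ell(v)=\min_r\Big(1+\max_{u\in B^+(r)}\ell(u)\Big).\tag{2}$$
Here $r$ ranges over the rules for $v$ whose bodies are true in $M$, and $\max\emptyset=0$. This is the only solution of (2) in positive integers. Indeed, for any solution, induction on $i$ shows that $\{v:\ell(v)\le i\}$ is the set derived in $i$ rounds.

Build a level system in which false states have base value $n+1$ and true states require level at most $n$. A true state names a rule $r$ for $v$ and a parent in $B^+(r)\setminus\{v\}$. If $B^+(r)$ is empty, it has base value 1 instead. It requires that:

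* the body of $r$ is true;
* the parent is the first atom of $B^+(r)$ of maximum level;
* $r$ is the first rule attaining the minimum in (2).

The parent has level $\ell(v)-1$, so these conditions amount to constantly many forbidden patterns of constant size. Also forbid the violation of every rule, distributing these patterns evenly.

Valid configurations correspond bijectively to answer sets. Apply Theorem 6. ∎

### Proof of Corollary 3

(a) A backdoor $X$ of size $k$ is found by a vertex cover computation [6]. We express the minimality test of [6] as a normal program.

Guess a set $M$ by the rules $a\leftarrow\mathit{not}\ \bar a$ and $\bar a\leftarrow\mathit{not}\ a$. Add one constraint per original rule to ensure that $M$ is a model.

For each $Y\subseteq X$, introduce atoms $\mathit{fail}^Y$ and $\mathit{less}^Y$, and a copy $a^Y$ of each $a\notin X$. For each original rule whose head misses $Y$ and which has $B^+\cap X\subseteq Y$, add
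$$h^Y\leftarrow\{a^Y:a\in B^+\setminus X\},\ \{\mathit{not}\ a:a\in B^-\}.$$
Here $h$ is the head atom outside $X$. If there is none, use $\mathit{fail}^Y$ as the head. Also add
$$\mathit{fail}^Y\leftarrow\mathit{not}\ a\quad(a\in Y),\qquad \mathit{fail}^Y\leftarrow a^Y,\mathit{not}\ a\quad(a\notin X),$$
$$\mathit{less}^Y\leftarrow a\quad(a\in X\setminus Y),\qquad \mathit{less}^Y\leftarrow a,\mathit{not}\ a^Y\quad(a\notin X),$$
and the constraint $\leftarrow\mathit{less}^Y,\mathit{not}\ \mathit{fail}^Y$.

Given $M$, these rules are stratified, so they determine all new atoms. The copies compute the least model $L_Y$ of a definite program. The atom $\mathit{fail}^Y$ is false exactly when $P^M$ has a model $M'\subseteq M$ with $M'\cap X=Y$. In that case the least such model is $Y\cup L_Y$, and $\mathit{less}^Y$ says that it differs from $M$.

So the constraints hold exactly when $M$ is a minimal model of $P^M$, and answer sets correspond bijectively. With threshold $\max(3,d+1)$ for long rules, the parameters $n$ and $m$ grow by a factor $O(2^k)$. Apply Theorems 1 and 2.

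(b) For each vertex $v$, with in-neighbours $u_1,\dots,u_j$, take the five rules
$$\mathit{del}_v\leftarrow\mathit{not}\ \mathit{keep}_v,\qquad \mathit{keep}_v\leftarrow\mathit{not}\ \mathit{del}_v,\qquad \mathit{ok}_v\leftarrow\mathit{del}_v,$$
$$\mathit{ok}_v\leftarrow\mathit{ok}_{u_1},\dots,\mathit{ok}_{u_j},\qquad\leftarrow\mathit{not}\ \mathit{ok}_v .$$
All atoms $\mathit{ok}_v$ are derivable exactly when the undeleted vertices induce an acyclic graph. Give each $\mathit{del}_v$ cost 1 and all other atoms cost 0. Apply Theorem 1. ∎

## Appendix. Proof of Theorem 4

**A square array.** Let $K=2^h$ with $N^{1/20}/2<K\le N^{1/20}$. Greedily distribute the tables into $K$ groups, each of total arity at most $3N/K$.

Introduce $K$ relays. For each pair of groups, spread their shared variables evenly over the relays. Each of the two groups gets its own copy of such a variable, and the relay checks that the copies agree. A group and a relay then share at most $b=\lceil3N/K^2\rceil+K$ variables. Pad this number to exactly $b$ with variables forced to zero. Multiply the tables in each group and sum out its private variables.

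The variables are now indexed by $(x,y,i)\in\{0,1\}^h\times\{0,1\}^h\times[b]$, in lexicographic order. There are $N'=K^2b=O(N)$ indices. Call $x$ the *location* of $(x,y,i)$. For a set $J$ of indices, write $J_x$ for its part at location $x$.

Let $S$ be the permutation $(x,y,i)\mapsto(y,x,i)$. The required sum has the form $\sum_J\prod_xf_x(J_x)\,g_x((SJ)_x)$, with tables of size $2^{O(N/K)}$.

**Determinants.** For an $N'\times N'$ matrix $A$, put
$$Z(A)=\sum_{|I|=|J|}\det A[I,J]\ \prod_xg_x(I_x)f_x(J_x).$$
The minor $\det S[I,J]$ vanishes unless $I=SJ$. In that case it is a sign, determined by the $K^2$ numbers $|J\cap(\{x\}\times\{y\}\times[b])|$.

Enumerate these numbers, in $(b+1)^{K^2}$ ways, and restrict the tables accordingly. It remains to compute $Z(S)$ for *homogeneous* tables, meaning that each table is supported on sets of a single size.

The Laplace expansion of the determinant of a sum gives
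$$Z(A+B)=\sum_{|I'|=|J'|}\det B[I',J']\ Z^{I',J'}(A).\tag{3}$$
Here $Z^{I',J'}$ is obtained by requiring $I'\subseteq I$ and $J'\subseteq J$, and removing these indices from $I$ and $J$. It is again a sum of the same form, with homogeneous tables. Indeed, the sign of moving $I'$ to the front of $I$ counts inversions. Those between different locations are fixed by homogeneity, and those within one location can be absorbed into its table. The same holds for $J'$.

**Local plus low rank.** Call a matrix *$\rho$-local* if its entries vanish between locations at Hamming distance greater than $\rho$.

Let $S_j$ swap the bits $x_j$ and $y_j$, and put $P_j=(\mathrm{Id}-S_j)/2$. The $P_j$ are projections acting on different tensor factors, each of rank one in a factor of dimension four. So $E=\sum_jP_j$ is diagonalizable, and its eigenvalues are distributed as $\mathrm{Bin}(h,1/4)$. Moreover $S=\prod_jS_j=(-1)^E$.

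Let $\varphi$ be a polynomial of degree at most $\rho=\lceil2\sqrt{h\ln h}\rceil$ such that $\varphi(k)=(-1)^k$ for all integers $k$ with $|k-h/4|\le\sqrt{h\ln h}$. The matrix $\varphi(E)$ is $\rho$-local. By Hoeffding's inequality, $S-\varphi(E)$ has rank at most $2N'/h^2$.

Apply (3) with $A=\varphi(E)$ and $B=S-\varphi(E)$. Only sets with $|I'|\le2N'/h^2$ contribute. This leaves $2^{O(N\log h/h^2)}$ instances with a $\rho$-local matrix.

**Local instances.** Suppose $A$ is $\rho$-local on a cube of dimension $e\ge h/2$, with $N_e=N'2^{e-h}$ indices. Define $A(t)$ by multiplying each entry between locations $x$ and $x'$ by
$$\prod_{j:\ x_j\ne x'_j}(1-t/j).$$
Then $A(0)=A$, and $Z(A(t))$ has degree at most $\rho N_e$. Put $r=\lfloor\rho N_e/e\rfloor$. Since $e(r+1)>\rho N_e$, this polynomial is determined by its residues modulo $(t-j)^{r+1}$ for $j=1,\dots,e$.

Fix $j$. Write $A(t)=A_j(t)+B_j(t)$, where $B_j$ holds the entries between locations that differ in coordinate $j$. These entries are divisible by $t-j$. So modulo $(t-j)^{r+1}$, only the terms of (3) with $|I'|\le r$ remain.

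Obtain each polynomial $Z^{I',J'}(A_j(t))$ by interpolation from $\rho N_e+1$ integer points. At each point the matrix is block diagonal. By homogeneity, the value is, up to a known sign, the product of two $\rho$-local instances of dimension $e-1$.

One step of this recursion creates $2^{O(N_e(\rho/h)\log h)}N^{O(1)}$ instances. Recurse to depth $\lceil\log h\rceil$, and then sum directly in time $2^{O(N/h)}$. The numbers $N_e$ decrease geometrically, and all rationals have polynomial bit length. The total time is
$$2^{O(N(\log h)^{3/2}/\sqrt h)}=2^{\tilde O(N/\sqrt{\log N})}.\qquad∎$$

## References

1. R. Ben-Eliyahu and R. Dechter. Propositional semantics for disjunctive logic programs. *Ann. Math. Artif. Intell.* 12, 1994.
2. P. Cholewiński and M. Truszczyński. Extremal problems in logic programming and stable model computation. *J. Logic Programming* 38, 1999.
3. Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
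4. P. Erdős and R. Rado. Intersection theorems for systems of sets. *J. London Math. Soc.* 35, 1960.
5. F. Fages. Consistency of Clark's completion and existence of stable models. *Methods of Logic in Computer Science* 1, 1994.
6. J. K. Fichte and S. Szeider. Backdoors to normality for disjunctive logic programs. *AAAI*, 2013.
7. R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
8. T. Janhunen. Representing normal programs with clauses. *ECAI*, 2004.
9. D. Kleitman and K. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41, 1982.
10. M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668.
11. Z. Lonc and M. Truszczyński. Computing minimal models, stable models and answer sets. *Theory Pract. Log. Program.* 6, 2006.
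12. OpenAI. Preprint refuting the Exponential Time Hypothesis, October 2026.
13. I. Razgon. Computing minimum directed feedback vertex set in $O^*(1.9977^n)$. *ICTCS*, 2007.
14. C. Strassle and B. Subercaseaux. Simulating nondeterministic Turing machines in subexponential deterministic time. arXiv:2611.11832.
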